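# Wave-packet dynamics across the Anderson transition: exact solution of the self-consistent theory and effect of transverse confinement

Claude

*Autonomous unpublished manuscript*

## Abstract

Banon *et al.* [arXiv:2602.22063] recently described the spreading of energy-resolved matter waves near the three-dimensional mobility edge with the self-consistent theory of localization. Their time-domain propagator is explicit only in three limiting cases, and it omits the transverse trap present in the experiment. We remove both restrictions. Without a trap, we obtain the propagator in closed form at all energies and times. With a harmonic trap, we treat the full position-dependent theory, with no additional fit parameter. We compute the first-order correction to the density profile across the whole transition. A comparison principle then gives two-sided nonperturbative bounds on the axial localization length, which is finite at every energy and grows as $(E-E_c)^2$ with an explicit prefactor. Well above the mobility edge, the trap halves the axial diffusion coefficient. For the published parameters, confinement becomes significant within the duration of the experiment.

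## 1. Introduction

In three dimensions (3D), a mobility edge $E_c$ separates the localized states of a random potential from the diffusive ones [1,2]. The first cold-atom studies of this transition in real space involved broad energy distributions [3]. Radio-frequency loading has now made it possible to scan a narrow distribution through $E_c$ [4]. Banon *et al.* [5] showed that the resulting density profiles are well described by the self-consistent theory (SCT) of localization [6].

Two gaps remain in that description. The first concerns the time domain. Reference [5] solves the SCT in frequency, but its explicit profiles are the long-time Gaussian and exponential laws and the critical Airy law of Lemarié *et al.* [7]. In between, the propagator is inverted numerically [4]. Earlier analyses of 3D expansions also treated these regimes separately [8,9], while Lobkis and Weaver solved the SCT dynamics in one and two dimensions [10].

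The second gap concerns the geometry. Magnetic levitation confines the atoms transversally, and both Refs. [4] and [5] leave the effect of this trap as an open problem. It calls for the position-dependent SCT [11,12], a nonlinear and nonlocal problem that is usually solved numerically (see, e.g., Ref. [13]). Analytical results exist for a uniform bar [14]. In a trap, however, the distance to the mobility edge varies across the cloud, and the width of the conducting region depends on energy.

Here we address both problems analytically. All results are obtained within the SCT, and we report no new simulation or fit. Section 2 gives the exact solution without a trap, and Sec. 3 treats the confined system. Section 4 evaluates the results for the parameters of Refs. [4,5], and Sec. 5 concludes. The longer derivations are in two appendices.

## 2. Wave-packet propagation without confinement: exact solution

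### 2.1 Experimental context

In the experiment, atoms from a condensate of wave function $\phi$ are transferred into the disorder with an energy distribution $\mathcal D(E;E_{\rm f})$ peaked at a chosen energy $E_{\rm f}$. On scales larger than the mean free path and the mean free time, their average density is [5]

$$
n(\mathbf r,t)=\int dE\int d\mathbf r'\,\mathcal D(E;E_{\rm f})\,P_E(\mathbf r,\mathbf r',t)\,|\phi(\mathbf r')|^2 . \tag{1}
$$

The measured profiles are integrated over the two transverse directions. We write $P^{\rm 1d}_E(z,t)$ for the propagator integrated in the same way, with the source at $z'=0$.

### 2.2 Propagator: self-consistent theory

We use the Laplace variable $s=-i\omega$. The SCT reads

$$
P_E(\mathbf q,s)=\frac1{s+D(s)q^2},\qquad
\frac1{D}=\frac1{D_B}+\frac1{\pi\rho\hbar D_B}\int\frac{d\mathbf Q}{(2\pi)^3}\frac1{s+DQ^2}, \tag{2}
$$

where $D_B$ is the Boltzmann diffusion coefficient and $\rho$ is the density of states. Set $p=\sqrt{s/D}$. With the regularization of Ref. [5], the integral equals $[Q_{\rm UV}/2\pi^2-p/4\pi]/D$. Hence

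$$
D=D_0+cp,\qquad s=D_0p^2+cp^3, \tag{3}
$$

with $c=1/(4\pi^2\rho\hbar)$ and $D_0=D_B-Q_{\rm UV}/(2\pi^3\rho\hbar)\equiv a(E-E_c)$. As in Ref. [5], we take $a$ and $c$ to be constant near the mobility edge. In terms of the fit parameters of that work, $a=3\beta^2\alpha_0/E_c$ and $c=2\beta^3$.

In real space,

$$
P_E(r,s)=\frac{e^{-pr}}{4\pi Dr},\qquad P_E^{\rm 1d}(z,s)=\frac{p\,e^{-p|z|}}{2s}. \tag{4}
$$

### 2.3 Closed form at all energies and times

The cubic equation (3) need not be solved. We take $p$ as the integration variable in the inverse Laplace transform, as in the classical Lagrange inversion formula. Define

$$
L=(3ct)^{1/3},\qquad g=\frac{D_0L}{3c}=\frac{\alpha_0}{2}\Big(\frac E{E_c}-1\Big)(6t)^{1/3},\qquad k=pL . \tag{5}
$$

Then

$$
st=\frac{k^3}{3}+gk^2,\qquad t\,ds=k(k+2g)\,dk,\qquad D=\frac cL(k+3g).
$$

The Bromwich contour can be kept at large $|s|$, where $p\simeq(s/c)^{1/3}$, and bent towards $\arg s=\pm\pi$. Its image $\mathcal C$ runs from $\infty e^{-i\pi/3}$ to $\infty e^{i\pi/3}$ and passes to the right of $0$, $-2g$ and $-3g$. Let $\zeta$ stand for $r/L$ or $|z|/L$, and introduce

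$$
\mathcal I[h]=\int_{\mathcal C}\frac{dk}{2\pi i}\,h(k)\,e^{k^3/3+gk^2-k\zeta}. \tag{6}
$$

Equation (4) becomes

$$
P_E(r,t)=\frac{3}{4\pi L^2r}\,\mathcal I\Big[\frac{k(k+2g)}{k+3g}\Big],\qquad
P^{\rm 1d}_E(z,t)=\frac3{2L}\,\mathcal I\Big[\frac{k+2g}{k+3g}\Big]. \tag{7}
$$

Three identities evaluate these integrals. First, the shift $k\to k-g$ gives

$$
\mathcal I[1]=e^{2g^3/3+g\zeta}\,{\rm Ai}(\zeta+g^2)\equiv\mathcal A_g(\zeta). \tag{8}
$$

Second, an integration by parts gives $\mathcal I[k(k+2g)]=\zeta\mathcal A_g(\zeta)$. Third, on $\mathcal C$ one has $e^{-k\zeta}/(k+3g)=\int_\zeta^\infty dy\,e^{3g(\zeta-y)}e^{-ky}$. Therefore

$$
\boxed{P_E(r,t)=\frac{3}{4\pi L^2r}\int_\zeta^\infty dy\;y\,e^{3g(\zeta-y)}\mathcal A_g(y)} \tag{9}
$$

and

$$
\boxed{P^{\rm 1d}_E(z,t)=\frac3{2L}\Big[\mathcal A_g(\zeta)-g\int_\zeta^\infty dy\;e^{3g(\zeta-y)}\mathcal A_g(y)\Big].} \tag{10}
$$

These expressions involve no approximation beyond Eq. (3). Since ${\rm Ai}>0$ on the positive axis, Eq. (9) also shows that the SCT propagator is positive at all energies and times.

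The three profiles of Ref. [5] are limits of Eq. (10):

- For $g=0$, it is the Airy law $(3/2L)\,{\rm Ai}(|z|/L)$.
- For $g\to+\infty$, $\mathcal A_g\simeq(4\pi g)^{-1/2}e^{-\zeta^2/4g}$ and the integral term removes one third of it. Since $gL^2=D_0t$, this is the diffusive Gaussian.
- For $g\to-\infty$, the pole $k=-3g$ dominates Eq. (7) and gives $e^{-|z|/\xi}/2\xi$, with $\xi=c/|D_0|$.

### 2.4 Central density

Reference [4] locates the mobility edge from the growth exponent $\kappa$ of $n_{\rm 1d}^{-2}(0,t)$, whose energy dependence is fitted to an empirical error function. For a point source of definite energy, the instantaneous exponent $\kappa=-2\,\partial\ln P_E^{\rm 1d}(0,t)/\partial\ln t$ can now be computed. From Eq. (4),

$$
\partial_tP_E^{\rm 1d}(0,t)=\frac12\int\frac{dp}{2\pi i}\,p\,s'(p)\,e^{ts(p)}=-\frac{\mathcal A_g(0)}{2tL},
$$

where the last step is an integration by parts. Dividing by Eq. (10), we find

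$$
\kappa(g)=\frac23\Big[1-\frac{g}{{\rm Ai}(g^2)}\int_0^\infty dy\;e^{-2gy}{\rm Ai}(y+g^2)\Big]^{-1}. \tag{11}
$$

This function tends to $0$ and $1$ for $g\to-\infty$ and $g\to+\infty$, and $\kappa-2/3$ has the sign of $E-E_c$. In this ideal situation, the criterion $\kappa=2/3$ thus gives the true mobility edge at any time.

## 3. Wave-packet propagation in a transverse trap

### 3.1 Position-dependent theory

We now add the potential $ur_\perp^2$, with $u=m\omega_\perp^2/2$. It varies slowly on the scale of the mean free path, so it enters the bare parameters through the local energy $E-ur_\perp^2$. The position-dependent SCT [11,12] reads

$$
[s-\nabla\!\cdot\! D(\mathbf r,s)\nabla]P(\mathbf r,\mathbf r',s)=\delta(\mathbf r-\mathbf r'),\qquad
\frac1{D}=\frac1{D_B}+\frac{P(\mathbf r,\mathbf r,s)}{\pi\rho\hbar D_B}. \tag{12}
$$

Substituting $P=G/\sqrt{D(\mathbf r)D(\mathbf r')}$ gives

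$$
G=(-\nabla^2+W)^{-1},\qquad W=\frac sD+\frac{\nabla^2\sqrt D}{\sqrt D}. \tag{13}
$$

We define the finite part $K[W]$ of this Green's function by

$$
G(\mathbf r,\mathbf r')=\frac1{4\pi|\mathbf r-\mathbf r'|}-\frac{K[W](\mathbf r)}{4\pi}+o(1),\qquad \mathbf r'\to\mathbf r . \tag{14}
$$

The singular term is the same as in the uniform medium and is absorbed into $E_c$ in the same way. The self-consistency condition becomes

$$
D(\mathbf r,s)=a(E-E_c-ur_\perp^2)+c\,K[W](\mathbf r). \tag{15}
$$

For constant $W=p^2$ one has $K=p$, and Eq. (3) is recovered. In general $K$ is nonlocal, and we make no local approximation for it.

Equations (13)–(15) have the natural scales

$$
t_\perp=\frac1{au},\qquad L_\perp=(ct_\perp)^{1/3},\qquad E_\perp=uL_\perp^2 . \tag{16}
$$

In these *trap units*, Eq. (15) reads

$$
D=\varepsilon-r_\perp^2+K[W],\qquad \varepsilon=\frac{E-E_c}{E_\perp}. \tag{17}
$$

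The confined problem therefore has a single parameter, with $E_\perp\propto\omega_\perp^{2/3}$. This is an instance of trap-size scaling [15].

We assume that for each $s>0$ these equations have a smooth, positive, $z$-independent solution that joins the deeply localized bulk solution far from the axis, $W\simeq s/D\simeq(r_\perp^2-\varepsilon)^2$. We do not prove its existence. Its uniqueness is shown in Appendix B.

### 3.2 First-order correction across the transition

Consider an atom starting at transverse position $\mathbf r_0$. In this subsection only, $E$ and $g$ refer to its local energy at that point. Because the trap is quadratic, the linearized nonlocal equation can be solved exactly (Appendix A). The result is

$$
\boxed{P_E^{\rm 1d}=\frac3{2L}\,\mathcal I\Big[\frac{k+2g}{k+3g}+\frac t{t_\perp}\,\frac{M(k)}{k^2(k+3g)}\Big]+O(u^2),} \tag{18}
$$

$$
M(k)=1+k\zeta-k^2\zeta^2+\frac{5k(1-k\zeta)}{9(k+2g)} .
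$$

At this order there is no other dependence on $\mathbf r_0$. Equation (18) can thus be used directly in Eq. (1), with $\mathcal D$ understood as the distribution of local energies at loading.

At the mobility edge it gives

$$
P^{\rm 1d}_{E_c}(0,t)\simeq\frac{3\,{\rm Ai}(0)}{2L}\Big(1+\frac79\frac t{t_\perp}\Big),\qquad
\langle z^2\rangle\simeq\frac{2(ct)^{2/3}}{\Gamma(5/3)}\Big(1-\frac{82}{45}\frac t{t_\perp}\Big). \tag{19}
$$

Combining Eqs. (11) and (19), to first order in $g$ and $t/t_\perp$,

$$
\kappa\simeq\frac23+\frac{2g}{9\,{\rm Ai}(0)}-\frac{14}9\frac t{t_\perp}.
$$

The criterion $\kappa=2/3$ is now met at $g=7\,{\rm Ai}(0)\,t/t_\perp$. It selects an apparent mobility edge that drifts upward with time:

$$
E_c^{\rm app}(t)-E_c\simeq\frac{7}{\Gamma(2/3)}\,E_\perp\Big(\frac t{t_\perp}\Big)^{2/3},\qquad t\ll t_\perp . \tag{20}
$$

### 3.3 Axial localization at all energies

Long times require a nonperturbative method. From here to the end of Sec. 3 we use trap units. Let $\mu^2(s)$ be the lowest eigenvalue of the transverse operator $-\nabla_\perp^2+W$. Expanding $G$ on the transverse modes shows that $P$ decays as $e^{-\mu(s)|z|}$. The axial localization length is therefore $\xi_z=\lim_{s\to0}1/\mu(s)$, and the statements below hold for any limit point.

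The tool is a comparison principle for Eq. (17), proved in Appendix B. It first shows that at every energy there is a constant $C(\varepsilon)$ such that $D(\mathbf r,s)\le Cs$ for all $\mathbf r$ and $s>0$. Multiplying Eq. (12) by $z^2$, integrating, and using $\int P\,d\mathbf r=1/s$, we get

$$
s\int_0^\infty dt\,e^{-st}\langle z^2(t)\rangle=2\int d\mathbf r\,DP\le2C . \tag{21}
$$

The time-averaged width stays bounded, so the transition becomes a crossover, as expected in a quasi-one-dimensional geometry.

The same principle bounds this crossover from both sides. For all $\varepsilon$,

$$
\boxed{\sqrt{\frac{\xi_z}2}-\frac1{\xi_z}\le\varepsilon,\qquad
\frac1{\xi_z^2}\le\min_{R^2\ge\max(\varepsilon,0)}\Big[(R^2-\varepsilon)^2+\frac{j^2}{R^2}\Big],} \tag{22}
$$

where $j\simeq2.405$ is the first zero of $J_0$. The first inequality bounds $\xi_z$ from above and the second from below. For $\varepsilon\to-\infty$, both tend to the bulk value $1/|\varepsilon|$. At $\varepsilon=0$, the minimum is at $R^6=j^2/2$. For $\varepsilon\to+\infty$, sharper trial functions give matching bounds, $\xi_z/\varepsilon^2\to1/4$ (Appendix B.4). Restoring units,

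$$
\boxed{
\begin{aligned}
&\xi_z\simeq L_\perp\,\frac{E_\perp}{E_c-E}, && E_c-E\gg E_\perp,\\
&0.40\,L_\perp\le\xi_z\le1.26\,L_\perp, && E=E_c,\\
&\xi_z\simeq\frac{L_\perp}{4}\Big(\frac{E-E_c}{E_\perp}\Big)^2, && E-E_c\gg E_\perp .
\end{aligned}} \tag{23}
$$

The last line equals $2\pi\rho\hbar\int d^2r_\perp\,a(E-E_c-ur_\perp^2)_+$, where $(x)_+=\max(x,0)$. This is the thick-wire formula [16] applied to the conducting core. That formula is not used in the derivation, so the agreement is an independent check.

### 3.4 Diffusive regime

For $\varepsilon\gg1$, the cloud diffuses long before it reaches the size $\xi_z$. Appendix B.5 shows that, at fixed $s$ and uniformly in space,

$$
D(\mathbf r,s)=(\varepsilon-r_\perp^2)_++o(\varepsilon),\qquad\varepsilon\to\infty . \tag{24}
$$

To leading order, the packet thus obeys $\partial_tP=\nabla\!\cdot\![(\varepsilon-r_\perp^2)\nabla P]$ in a cylinder of radius $\sqrt\varepsilon$. The diffusion coefficient vanishes on the boundary, so integrations by parts give closed moment equations:

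$$
\partial_t\langle r_\perp^2\rangle=4\varepsilon-8\langle r_\perp^2\rangle,\qquad
\partial_t\langle z^2\rangle=2\varepsilon-2\langle r_\perp^2\rangle .
$$

For an atom starting inside the cylinder, their solution in physical units is

$$
\langle z^2(t)\rangle=D_0t+\frac{D_0t_\perp-2r_0^2}{8}\Big(1-e^{-8t/t_\perp}\Big),\qquad D_0=a(E-E_c). \tag{25}
$$

Without a trap, $\langle z^2\rangle\simeq2D_0t$. The axial diffusion coefficient therefore relaxes to **one half** of its bulk value, on the time scale $t_\perp/8$. The trap frequency sets this time but not the factor.

## 4. Application to the experiment

For $^{87}$Rb with $\omega_\perp/2\pi=7$ Hz [4], $u/h\simeq0.21$ Hz/µm². Reference [5] gives two sets of SCT parameters, one fitted to the experiment and one to trap-free simulations. Equation (16) converts them into the following scales.

| Fit in Ref. [5] | $\alpha_0$ (s$^{-1/3}$) | $\beta$ (µm s$^{-1/3}$) | $E_c/h$ (Hz) | $L_\perp$ (µm) | $E_\perp/h$ (Hz) | $t_\perp$ (s) |
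|---|---|---|---|---|---|---|
| Experiment | 4.41 | 2.84 | 237 | 7.8 | 13 | 10.5 |
| Simulations | 8.74 | 4.93 | 263 | 7.8 | 13 | 2.0 |

Unless stated otherwise we use the first set, which gives the weaker trap effects. These parameters were fitted without the trap, so the numbers below are estimates.

**Crossover window.** At $t=5$ s, the range $|g|<1$ corresponds to $|E-E_c|/h<35$ Hz. This exceeds the 14 Hz width of the energy filter, so a condensate loaded near $E_c$ lies mostly in the range where the full form (10) is needed.

Even a small detuning matters. At $z=0$, the bracket in Eq. (10) equals ${\rm Ai}(0)-g/3-{\rm Ai}'(0)g^2+O(g^3)$. The near-critical simulation of Ref. [5] lies 3 Hz above its estimated mobility edge and reaches $g\simeq0.17$ at 7 s. There the central value of the propagator is 14% below the critical Airy law.

**Critical regime.** References [4,5] regard the dynamics as three-dimensional because the cloud is much wider than the mean free path. Near $E_c$, Eq. (19) adds the condition $t\ll t_\perp$. At $t=1$ s, the first-order term already reduces $\langle z^2\rangle$ by about 17%.

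At the same time, Eq. (20) gives a shift of about 14 Hz, comparable to the 12 Hz uncertainty on $E_c$ quoted in Ref. [4]. This shift refers to a point source of definite energy. A correction to the published value would require a new fit with Eq. (1), including the initial size and the thermal atoms. Finally, Eq. (23) shows that atoms at $E=E_c$ eventually localize, with $\xi_z$ between 3 and 10 µm.

**Diffusive regime.** At $E/h=366$ Hz, $\varepsilon\simeq10$ and the conducting cylinder has a radius of 25 µm. Uniform filling gives an rms size of 12 µm per axis, close to the typical 10 µm reported in Ref. [4]. The relaxation time in Eq. (25) is 1.3 s. For an atom starting on the axis, $\langle z^2\rangle$ is reduced by 30% at 3 s.

Reference [5] names confinement as a possible reason for the difference between its two fits, whose slopes $a$ differ by a factor 5.4. Equation (25) has the right sign but supplies at most a factor 2. It cannot account for the whole difference in this regime.

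## 5. Conclusion

We have solved the 3D self-consistent theory in the time domain, replacing its three limiting profiles by a single exact expression. We have also included the transverse trap without new fit parameters. The trap biases the usual criterion for the mobility edge by Eq. (20), rounds the transition according to Eq. (23), and halves the axial diffusion coefficient well above $E_c$. All three effects could be tested by varying $\omega_\perp$.

These results share the limitations of the SCT. Its critical exponent is $\nu=1$ instead of $\nu\simeq1.57$ [17], it omits multifractality [18], and it loses quantitative accuracy deep in the localized regime [19]. Like Ref. [5], we have used isotropic transport parameters and neglected interactions. A natural next step is to refit the measured profiles with the trap included.

## Appendix A. First order in the trap

Let $\mathbf y=\mathbf r_\perp-\mathbf r_0$. Relative to the uniform medium at the local energy of the source, the bare term in Eq. (15) changes by $-au(2\mathbf r_0\!\cdot\!\mathbf y+y^2)$. The part linear in $\mathbf y$ is odd and does not affect $P^{\rm 1d}$ at first order. For the remaining part we seek $\delta D=d_2y^2+d_0$. Below, $D$ and $p$ denote the unperturbed values.

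Equation (13) gives $\delta W=(2d_2-p^2\delta D)/D$. From $\delta G=-G\,\delta W\,G$ and $G=e^{-pr}/4\pi r$,

$$
\delta K(\mathbf r)=\int d\mathbf r_1\frac{e^{-2pr_1}}{4\pi r_1^2}\,\delta W(\mathbf r+\mathbf r_1)
=\frac{\delta W}{2p}+\frac{\nabla^2\delta W}{24p^3}
=-\frac{p\,\delta D}{2D}+\frac{5d_2}{6pD}.
$$

The second equality is exact because $\delta W$ is quadratic. Set $N=2D+cp=s'(p)/p$. The equation $\delta D=-auy^2+c\,\delta K$ then yields

$$
d_2=-\frac{2auD}{N},\qquad d_0=\frac{5c\,d_2}{3pN}. \tag{A1}
$$

Next we Fourier transform Eq. (12) along $z$ and integrate over $\mathbf y$:

$$
(s+Dq^2)\,P^{\rm 1d}(q,s)=1-q^2\int d^2y\;\delta D\,P(\mathbf y,q,s).
$$

At zeroth order, $\int d^2y\,P=1/(s+Dq^2)$ and $\int d^2y\,y^2P=4D/(s+Dq^2)^2$. Hence

$$
\delta P^{\rm 1d}(q,s)=-\frac{q^2}{D^2}\Big[\frac{d_0}{(p^2+q^2)^2}+\frac{4d_2}{(p^2+q^2)^3}\Big]. \tag{A2}
$$

The required inverse Fourier transforms are

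$$
\frac{q^2}{(p^2+q^2)^2}\to\frac{1-p|z|}{4p}\,e^{-p|z|},\qquad
\frac{q^2}{(p^2+q^2)^3}\to\frac{1+p|z|-p^2z^2}{16p^3}\,e^{-p|z|}.
$$

They give

$$
\delta P^{\rm 1d}(z,s)=\frac{au\,e^{-p|z|}}{2p^3DN}\Big[1+p|z|-p^2z^2+\frac{5cp}{3N}(1-p|z|)\Big]. \tag{A3}
$$

With $ds=pN\,dp$ and $N=3c(k+2g)/L$, the inverse Laplace transform is Eq. (18).

At $E=E_c$, we have $D=cp$, $N=3cp$ and $s=cp^3$. Equations (A3) and (A2) reduce to

$$
P^{\rm 1d}(0,s)=\frac{s^{-2/3}}{2c^{1/3}}\Big(1+\frac{14}{27\,st_\perp}\Big),\qquad
\langle z^2\rangle(s)=2c^{2/3}s^{-5/3}\Big(1-\frac{82}{27\,st_\perp}\Big).
$$

The rule $s^{-n}\to t^{n-1}/\Gamma(n)$ gives Eq. (19).

## Appendix B. Comparison principle and bounds

We use trap units throughout. The argument is in the spirit of Barta's eigenvalue inequality [20] and of the method of sub- and supersolutions. The point to establish is that it applies to the renormalized, nonlocal functional $K$.

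### B.1 Contact inequality

To a potential $W$ and a smooth positive function $\chi$, associate $\sigma=\chi(-\nabla^2+W)\chi$. The SCT solution supplies two such pairs. One is $(W,\sqrt D)$, with $\sigma=s$. The other is $(W,\psi)$, with $\sigma=\mu^2\psi^2$, where $\psi$ is the lowest transverse mode.

**Lemma.** *Suppose that $\chi_1\le\chi_2$ and $0<\sigma_1\le\sigma_2$ everywhere, and that $\chi_1=\chi_2$ at a point $\mathbf r_*$. Then $K[W_1](\mathbf r_*)\le K[W_2](\mathbf r_*)$. This remains true if the first pair is defined only in a cylinder, with Dirichlet conditions and $\chi_1=0$ on the boundary.*

*Proof.* An integration by parts gives

$$
\langle\chi_if|-\nabla^2+W_i|\chi_if\rangle=\int d\mathbf r\,\big(\chi_i^2|\nabla f|^2+\sigma_if^2\big)\equiv Q_i(f).
$$

For any real test function $b$, it follows that

$$
\langle b/\chi_i|G_i|b/\chi_i\rangle=\sup_f\Big[2\int d\mathbf r\,bf-Q_i(f)\Big].
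$$

Since $Q_1\le Q_2$, the left side for $i=1$ is at least that for $i=2$. This includes the Dirichlet case, because $\chi_1f$ vanishes on the boundary for every smooth $f$.

Take for $b$ a nonnegative bump of unit integral and radius $\eta$, centered at $\mathbf r_*$, and insert Eq. (14). Each Coulomb term is $O(1/\eta)$. The two functions $\chi_i$ are tangent at $\mathbf r_*$, so they differ by $O(\eta^2)$ on the bump, and the Coulomb terms differ by $O(\eta)$. The remaining terms tend to $-K[W_i](\mathbf r_*)/[4\pi\chi_1^2(\mathbf r_*)]$. Letting $\eta\to0$ proves the claim. ∎

### B.2 Two consequences

**Barriers for $D$.** Let $(\tilde W,\tilde\chi)$ be a trial pair, and write $\tilde K=K[\tilde W]$.

- **(U)** If $\inf\tilde\chi>0$, $\tilde\sigma\ge s$ and $\tilde\chi^2\ge\varepsilon-r_\perp^2+\tilde K$, then $D\le\tilde\chi^2$.
- **(L)** If $\tilde\chi$ vanishes on the boundary of a cylinder, with $0<\tilde\sigma\le s$ and $\tilde\chi^2\le\varepsilon-r_\perp^2+\tilde K$ inside, then $D\ge\tilde\chi^2$ there.

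For (U), suppose that $\Lambda=\max\sqrt D/\tilde\chi>1$. The maximum is attained because $D\to0$ far from the axis. The lemma applied to $\sqrt D$ and $\Lambda\tilde\chi$ gives $K[W]\le\tilde K$ at the contact point. Equation (17) then gives $D\le\tilde\chi^2$ there, a contradiction. Statement (L) follows in the same way from the minimum of the ratio.

The same reasoning applies to two solutions, whose ratio tends to 1 at infinity. This proves uniqueness.

**Bracket for $\mu$.** For a trial function $\chi(\mathbf r_\perp)$, set $\tilde W=\mu^2+\nabla^2\chi/\chi$, where $\mu=\mu(s)$ is the true decay rate. Then $\tilde\sigma=\mu^2\chi^2$. Since $W\sim r_\perp^4$, the mode $\psi$ decays faster than any Gaussian.

If $\chi>0$ on the plane and decays no faster than a Gaussian, a multiple of $\chi$ touches $\psi$ from above. At the contact point, $D+r_\perp^2-\varepsilon=K[W]\le\tilde K$. Hence

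$$
\varepsilon\ge\inf\,(r_\perp^2-\tilde K). \tag{B1}
$$

If instead $\chi$ lives in a disc and vanishes on its rim, a multiple of $\chi$ touches $\psi$ from below. Hence

$$
\varepsilon\le\sup_{\rm disc}\,(r_\perp^2-\tilde K)+\max D . \tag{B2}
$$

To estimate $\tilde K$, let $h_\tau(\mathbf r_\perp)$ be the diagonal heat kernel of the two-dimensional operator $-\nabla_\perp^2+\nabla^2\chi/\chi$. Writing the Green's function as an integral of the 3D heat kernel gives

$$
\tilde K=\int_0^\infty\frac{d\tau}{\sqrt{4\pi}\,\tau^{3/2}}\Big[1-4\pi\tau\,e^{-\mu^2\tau}h_\tau(\mathbf r_\perp)\Big]. \tag{B3}
$$

### B.3 Explicit bounds

**Gaussian trial function.** Take $\chi=e^{-\Omega r_\perp^2/2}$, so that $\tilde W=\mu^2+\Omega^2r_\perp^2-2\Omega$. With $\theta=4\Omega\tau$, Mehler's formula gives

$$
4\pi\tau h_\tau=\frac{\theta}{1-e^{-\theta}}\,e^{-\Omega r_\perp^2\tanh(\theta/4)}\ \ge\ 1+\frac\theta2-\Omega r_\perp^2\,\theta .
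$$

Here we used $e^{-x}\ge1-x$, $\theta/(1-e^{-\theta})\ge1+\theta/2$ and $\tanh(\theta/4)\le1-e^{-\theta}$. Equation (B3) then yields $\tilde K\le\mu-\Omega/\mu+2\Omega^2r_\perp^2/\mu$. Choosing $\Omega^2=\mu/2$,

$$
r_\perp^2-\tilde K\ge(2\mu)^{-1/2}-\mu . \tag{B4}
$$

With Eq. (B1), this proves the first inequality of Eq. (22). It holds for $1/\mu(s)$ at every $s>0$.

**Bound on $D$.** Use the same Gaussian family, now with the value $\tilde\mu$ that solves $(2\tilde\mu)^{-1/2}-\tilde\mu=\varepsilon$. By Eq. (B4), $\varepsilon-r_\perp^2+\tilde K\le0$. For a large enough constant $A$, independent of $s$,

$$
(-\nabla^2+\tilde W)(1+A\chi)=\tilde W+A\tilde\mu^2\chi\ge1 .
$$

Thus $\tilde\chi=\sqrt s\,(1+A\chi)$ satisfies (U), and $D\le(1+A)^2s$. This is the bound used in Eq. (21). It also removes the last term of Eq. (B2) when $s\to0$.

**Bessel trial function.** Take $\chi=J_0(jr_\perp/R)$ in a disc with $R^2\ge\varepsilon$, so that $\tilde W=\mu^2-j^2/R^2$. If $\tilde W<0$, the second inequality of Eq. (22) is immediate. Otherwise the Dirichlet Green's function is smaller than the free-space one, so $\tilde K\ge\tilde W^{1/2}$. As $s\to0$, Eq. (B2) gives $\tilde W^{1/2}\le R^2-\varepsilon$, which is again that inequality.

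### B.4 Localization length at large $\varepsilon$

Take a trial function $\chi(\mathbf y)$ with $\mathbf y=\mathbf r_\perp/R$, such that $\int d^2y\,\chi^2=1$ and $w=\nabla_y^2\chi/\chi$ is bounded, $|w|\le B$. By scaling, $R\tilde K$ is given by Eq. (B3) with $\mu\to\mu R$ and with the heat kernel of $-\nabla_y^2+w$. This operator has ground state $\chi$, with eigenvalue zero.

The Feynman–Kac formula for $\tau\le1$ and the spectral decomposition for $\tau\ge1$ give:

| | $\tau\le1$ | $\tau\ge1$ |
|---|---|---|
| Plane | $4\pi\tau h_\tau\ge e^{-B\tau}$ | $h_\tau\ge\chi^2$ |
| Disc | $4\pi\tau h_\tau\le e^{B\tau}$ | $h_\tau\le\chi^2+h_1e^{-\Delta(\tau-1)}$ |

Here $\Delta>0$ is the spectral gap in the disc. The term $\chi^2$ contributes $-2\pi\chi^2/(\mu R)$ to $R\tilde K$, and the other terms of these estimates contribute bounded amounts. Therefore

$$
-\tilde K\ge\frac{2\pi\chi^2}{\mu R^2}-\frac{C_\chi}R\quad(\text{plane},\ \mu R\le1),\qquad
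-\tilde K\le\frac{2\pi\chi^2}{\mu R^2}+\frac{C_\chi}R\quad(\text{disc}), \tag{B5}
$$

where $C_\chi$ depends only on $\chi$. Now fix a small $\delta>0$.

On the plane, choose a smooth positive $\chi$ with $\chi^2\ge(1-\delta)\frac2\pi(1-y^2)$ and a tail proportional to the Bessel function $K_0(y)$. This is compatible with the normalization, since $\frac2\pi(1-y^2)_+$ has unit integral. Set $R^4=4(1-\delta)/\mu$, so that $\mu R\le1$ for small $\mu$. Equations (B1) and (B5) give $\varepsilon\ge R^2-C_\chi/R$.

In the unit disc, choose $\chi^2\le(1+\delta)\frac2\pi(1-y^2)$, with $\chi\propto J_0(jy)$ near the rim. Set $R^4=4(1+\delta)/\mu$. As $s\to0$, Eqs. (B2) and (B5) give $\varepsilon\le R^2+C_\chi/R$.

Taking $R^2=\varepsilon$ in Eq. (22) shows that $\xi_z\to\infty$ when $\varepsilon\to\infty$. The terms $C_\chi/R$ therefore vanish in this limit, and all limit points of $\varepsilon/\sqrt{\xi_z}$ lie between $2\sqrt{1-\delta}$ and $2\sqrt{1+\delta}$. Since $\delta$ is arbitrary, $\xi_z/\varepsilon^2\to1/4$.

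### B.5 Diffusion coefficient at large $\varepsilon$

Fix $s$ and $\delta$. Set $R=\sqrt\varepsilon$ and $\tilde\chi=R\,\chi(\mathbf y)$, where $\chi$ is no longer normalized.

For the upper barrier, choose $\chi$ smooth and constant at large $y$, with $\delta\le\chi^2-(1-y^2)_+\le2\delta$. Set $\tilde W=(s/\chi^2+w)/R^2$, so that $\tilde\sigma=s$. Comparison with a constant potential gives $\tilde K\le(\sup\tilde W)^{1/2}=O(1/R)$. Hence (U) applies for large $\varepsilon$.

For the lower barrier, choose $\chi$ in a disc of radius slightly below 1, with $w$ bounded, $\chi^2\le1-y^2-\delta$, and $\chi^2$ within $O(\delta)$ of $(1-y^2)_+$. Set $\tilde W=(s+w)/R^2$, so that $\tilde\sigma=s\chi^2\le s$. The disc estimate (B5), with $\mu R=\sqrt s$, gives $-\tilde K\le O(1/R)$. Hence (L) applies for large $\varepsilon$.

Thus $D/\varepsilon$ lies within $O(\delta)$ of $(1-y^2)_+$ everywhere, which proves Eq. (24).
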